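\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Boundary light observation sets and their tangent planes]{Reconstruction of Lorentzian manifolds from the tangent planes of boundary light observation sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Hintz and Uhlmann: in a Lorentzian manifold with reflecting null-convex boundary, a suitable open set of sources is determined up to conformal diffeomorphism by the sets in which their light cones meet a part of the boundary. The tangent planes of these sets label light rays, and a source is the intersection of two rays. The proof uses no observation time functions, and needs the hypotheses of the theorem at interior points only.
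\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{SecI}

Let $(M,g)$ be a Lorentzian manifold whose boundary acts as a mirror. A flash at a point $q$ of the interior $M^\circ$ spreads along the future light cone $\cL_q^+$, reflections included, and observers in an open set $\cU\subset\pa M$ record the \emph{boundary light observation set} $\cL_q^+\cap\cU$. Hintz and Uhlmann \cite{HU} proved that the unlabelled family of these sets, with $q$ ranging over an open set $S$, determines $S$ as a conformal manifold. Their theorem is the boundary counterpart of a result of Kurylev, Lassas, and Uhlmann \cite{KLU}. The purpose of this paper is to give a simpler proof of it.

The idea can be seen in the cylinder $\{|x|\leq 1\}$ in Minkowski space $\R^{1+2}$. A flash at $(t_0,x_0)$ first reaches the boundary along the curve $t=t_0+|x-x_0|$. The slope of this curve is the sine of the angle of incidence. Each tangent line therefore tells us which light ray has arrived, and two such rays cross at the source. We show that this triangulation proves the general theorem, which concerns the following class of manifolds.

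\begin{definition}
\label{DefAdm}
A connected Lorentzian manifold $(M,g)$ of dimension $n+1\geq 2$ and signature $(-,+,\ldots,+)$, with $\pa M\neq\emptyset$, is \emph{admissible} if
\begin{enumerate}
\item it carries a smooth, proper, surjective function $t\colon M\to\R$ with timelike differential;
\item $g$ restricts to a Lorentzian metric on $\pa M$;
\item $g(\nabla_V\nu,V)\geq 0$ for every null vector $V$ tangent to $\pa M$, where $\nu$ is the outward unit normal.
\end{enumerate}
The last property is called \emph{null-convexity}. It is \emph{strict} if equality holds only for $V=0$. The future is the direction of increasing $t$.
\end{definition}

\begin{thm}[Hintz--Uhlmann]
\label{ThmI}
For $j=1,2$, let $(M_j,g_j)$ be admissible with strictly null-convex boundary. Let $S_j\subset M_j^\circ$ be open and relatively compact in $M_j$, and let $\cU_j'\Subset\cU_j$ be open subsets of $\pa M_j$. Suppose that $q\mapsto\cL_q^+\cap\cU_j'$ is injective on $\ol{S_j}\cap M_j^\circ$, and that no point of $S_j$ has a future conjugate point in $\cU_j$.

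If a diffeomorphism $\Phi\colon\cU_1\to\cU_2$ carries the family $\{\cL_q^+\cap\cU_1\colon q\in S_1\}$ onto the family $\{\cL_q^+\cap\cU_2\colon q\in S_2\}$, then
\begin{equation}
\label{EqPsi}
  \cL_{\Psi(q)}^+\cap\cU_2=\Phi(\cL_q^+\cap\cU_1)
\end{equation}
defines a conformal diffeomorphism $\Psi\colon S_1\to S_2$. If $\Phi$ is conformal and preserves the time orientation, then $\Psi$ preserves the time orientation.
\end{thm}

In the general version, \cite[Theorem~3.3]{HU}, strictness is replaced by the assumption that reflections do not accumulate. We prove that version as Theorem~\ref{ThmR}.

The proof rests on one observation. A spacelike hyperplane $H\subset T_p\pa M_j$ determines a reflected light ray $\gamma_j^H$, and $H$ is tangent to the observation set of $q$ exactly when this ray comes from $q$. Since $\Phi$ preserves tangency, we obtain a local formula
\[
  \Psi(q)=\gamma_2^{H(q)}(\tau(q)),
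\]
in which $H(q)$ is smooth and only the scalar function $\tau$ is unknown. A compactness argument shows that $\Psi$ is continuous. Two such formulas give an equation for $\tau$ to which the implicit function theorem applies, so $\Psi$ is smooth. Finally, $\Psi$ maps observed rays to rays, so it is conformal.

The argument in \cite{HU} instead builds each structure on the family of observation sets. It introduces a topology on this family, isolates the regular part of each observation set, defines local observation time functions, proves that their differentials span the cotangent space, and recovers the algebra of smooth functions in order to recognize charts. We need none of these steps, because we compare two manifolds directly, as the theorem does, and do not construct charts from the data. The preliminaries also become shorter. A barrier construction and a recursion for reflection angles \cite[Lemma~2.3, Proposition~2.12]{HU} are each replaced by a differential inequality. Moreover, light cones with vertex on $\pa M$ never enter the proof.

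Several ingredients are taken from \cite{HU} and reproved here: the correspondence between hyperplanes and null directions (Lemma~2.5 there), the first variation formula (Lemma~3.13), the location of a source by two rays (used inside the proof of Lemma~3.12), and the recovery of the light cone from the observed rays by analyticity (\S3.3). Lifting a wave front to its tangent planes is classical \cite[Appendix~4]{Arn}. The lift is the observed part of the \emph{sky} of the source, and our argument is close in spirit to the reconstruction of a spacetime without boundary from its complete skies, due to Low \cite{Low} and Bautista, Ibort, and Lafuente \cite{BIL}. In Riemannian geometry, Lassas, Saksala, and Zhou \cite{LSZ} take the exit directions of geodesics from interior sources as their data. For an analogue of the theorems of \cite{KLU,HU} with observations at null infinity, see \cite[\S6]{HSUZ}.

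In \S\ref{SecG} we prove the facts about reflected light rays that we use. The reconstruction theorem is proved in \S\ref{SecR}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Geometric preliminaries}
\label{SecG}

Let $(M,g)$ be admissible. We parametrize null-geodesics by $t$. Their velocities are then the integral curves of a smooth vector field on
\[
  P=\{V\in TM\colon g(V,V)=0,\ dt(V)=1\},
\]
and a dot denotes differentiation along this field. Each fiber $P_q$ is an $(n-1)$-sphere, so the part of $P$ over a slab $\{a\leq t\leq b\}$ is compact. We write $\pi$ for the base point of a vector or a hyperplane.

\subsection{Null-convexity}

Let $x\geq 0$ be a defining function of $\pa M$, regarded as a function on $P$; thus $\dot x(V)=dx(V)$. The directions tangent to $\pa M$ form the set $G=\{x=\dot x=0\}$, which is empty if $n=1$. Since $\nu=-\nabla x/|\nabla x|$, we have
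\begin{equation}
\label{EqConvex}
  \ddot x(V)=\nabla^2x(V,V)=-|\nabla x|\,g(\nabla_V\nu,V)\leq 0,\qquad V\in G.
\end{equation}

The next lemma is part of \cite[Proposition~2.4]{HU}. Our proof applies on $P$ the differential inequality method of \cite{BCGS,Cap}; see also \cite[\S2.3]{HS}.

\begin{lemma}
\label{LemTrans}
A null-geodesic segment which lies in $M^\circ$, except for an end point on $\pa M$, is transversal to $\pa M$ at that point.
\end{lemma}

\begin{proof}
Suppose not. Reversing time if necessary, we may assume that the segment starts with velocity $V\in G$. The vector $\nu-dt(\nu)V$ is tangent at $V$ to the fiber of $P$, and the derivative of $\dot x$ along it is $dx(\nu)\neq 0$. Hence $x$ and $\dot x$ are part of a coordinate system on $P$ near $V$, and \eqref{EqConvex} gives $\ddot x\leq C(x+|\dot x|)$ there. Along an initial part of the segment, the Lipschitz function $u=x+\max(\dot x,0)$ therefore satisfies $\dot u\leq(C+1)u$ almost everywhere. It vanishes initially, so it remains zero by Gronwall's inequality. This contradicts $x>0$.
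\end{proof}

\subsection{Broken null-geodesics}

A \emph{broken null-geodesic} is a continuous curve $\gamma$ on an open interval, with $t(\gamma(s))=s$, which meets $\pa M$ at a locally finite set of times and consists of null-geodesic segments in between. At each of these times the velocity $V$ is replaced by $\rho V/dt(\rho V)$, where $\rho V=V-2g(V,\nu)\nu$. Up to parametrization, this is \cite[Definition~2.7]{HU}. All reflections are transversal by Lemma~\ref{LemTrans}.

We call an inextendible broken null-geodesic a \emph{ray}. A ray is \emph{tame} if it is defined on all of $\R$. Each $V\in P\setminus G$ is a velocity (one-sided, if $\pi V\in\pa M$) of exactly one ray $\gamma_V$. For $q\in M^\circ$, the future light cone is
\begin{equation}
\label{EqCone}
  \cL_q^+=\ol{\{\gamma_V(s)\colon V\in P_q,\ s\geq t(q)\}}.
\end{equation}

\begin{lemma}
\label{LemDep}
Let $V_0\in P\setminus G$ with $\gamma_{V_0}$ tame, and let $I$ be a compact interval whose end points are not reflection times of $\gamma_{V_0}$. For $V\in P$ near $V_0$, the ray $\gamma_V$ is defined on $I$ and has as many segments there as $\gamma_{V_0}$. Each segment, with its end points, depends smoothly on $V$. In particular, $\gamma_V(s)$ is continuous in $(V,s)$, and smooth where it lies in $M^\circ$.
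\end{lemma}

\begin{proof}
Enlarge $I$ so that $t(\pi V_0)$ lies in its interior, and extend $g$ and $t$ slightly across $\pa M$. A geodesic close to a compact geodesic arc in $M^\circ$ stays in $M^\circ$. A geodesic close to one which crosses $\pa M$ transversally has exactly one crossing nearby; by the implicit function theorem, this crossing and the reflected velocity depend smoothly on the geodesic. Apply these two facts in turn along the finitely many segments of $\gamma_{V_0}|_I$, forwards and backwards from the time $t(\pi V_0)$.
\end{proof}

A \emph{contact element} is a linear hyperplane $H\subset T_p\pa M$, $p\in\pa M$. Contact elements form a manifold, in which the spacelike ones are an open subset. (For $n=1$, both contact elements and connected hypersurfaces of $\pa M$ are just points.) A spacelike $H$ has a future unit normal $N_H\in T_p\pa M$. The two null vectors
\begin{equation}
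\label{EqW}
  W^\pm(H)=\frac{N_H\pm\nu}{dt(N_H\pm\nu)}\in P_p
\end{equation}
depend smoothly on $H$, and they are the velocities before and after reflection of a single ray, which we denote by $\gamma^H$. Conversely, let a ray $\gamma$ be reflected at $p$. Splitting its velocity into tangential and normal parts shows that $\gamma=\gamma^H$ for a unique spacelike $H\subset T_p\pa M$. We call $H$ the \emph{trace} of $\gamma$ at $p$.

Let $H_0$ be a trace of a tame ray $\gamma_{V_0}$. By Lemma~\ref{LemDep}, for $V$ near $V_0$ the ray $\gamma_V$ has exactly one reflection in a fixed short time interval around $t(\pi H_0)$, and its trace $h(V)$ there is smooth in $V$. We call the map $h$ the \emph{continuation} of $H_0$ near $V_0$.

\begin{lemma}
\label{LemVar}
Let $H(r)$ be a smooth curve of spacelike contact elements with $\gamma^{H(0)}$ tame, and put $p(r)=\pi H(r)$. Let $q(r)$ be a smooth curve in $M^\circ$ such that $q(r)$ lies on $\gamma^{H(r)}$ before $p(r)$. If $V$ is the velocity of $\gamma^{H(0)}$ at $q(0)$, then
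\[
  \sgn g(V,q'(0))=\sgn g(N_{H(0)},p'(0))\in\{-1,0,1\}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{LemDep}, the ray from $q(r)$ to $p(r)$ consists of a fixed number of segments depending smoothly on $r$. Parametrize each of them affinely as $c(r,\sigma)$, $0\leq\sigma\leq 1$. Then
\[
  \pa_\sigma\, g(\pa_\sigma c,\pa_r c)=\tfrac12\,\pa_r\, g(\pa_\sigma c,\pa_\sigma c)=0.
\]
At a reflection with trace $H$, the vector $\pa_r c$ is tangent to $\pa M$ and common to the adjacent segments. By \eqref{EqW}, $g(\pa_\sigma c,\pa_r c)$ has the sign of $g(N_H,\pa_r c)$ on both of them. So this sign is constant from $q(0)$ to $p(0)$.
\end{proof}

\subsection{Tame broken null-geodesics}

The following result, \cite[Proposition~2.12]{HU}, serves only to deduce Theorem~\ref{ThmI} from Theorem~\ref{ThmR}. We prove it with an energy of the kind used in the study of gliding rays; cf.\ \cite[\S24.3]{Hor}.

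\begin{prop}
\label{PropTame}
If $\pa M$ is strictly null-convex, then every ray is tame.
\end{prop}

\begin{proof}
By time reversal, it suffices to exclude a ray whose domain has a finite supremum $T$. As $s\to T$, its velocity stays in a compact part of $P$. If it had a last segment, the velocity would converge, the limit would lie outside $G$ by Lemma~\ref{LemTrans}, and the ray could be continued. So there are successive reflection times $s_i\to T$, and the numbers $\delta_i=s_{i+1}-s_i$ are summable.

By Rolle's theorem, $\dot x$ has a zero in $(s_i,s_{i+1})$, so $x$ and $\dot x$ are $O(\delta_i)$ on this interval. Thus the velocity accumulates only on $G$, and strictness in \eqref{EqConvex} gives $\ddot x\leq-c<0$ near $T$. There,
\[
  E:=\dot x^2-2x\ddot x\geq\dot x^2+2cx
\]
is positive and tends to $0$. Between reflections, $|\dot E|=2x|\dddot x|\leq CE$. At the time $s_{i+1}$ we have $E=\dot x^2$ and $dx(\rho V)=-dx(V)$, so the reflection multiplies $E$ by $dt(\rho V)^{-2}=1+O(\delta_i)$. Hence $\log E(s_{i+1}+0)-\log E(s_i+0)=O(\delta_i)$. This is summable, contradicting $E\to 0$.
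\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reconstruction from boundary light observation sets}
\label{SecR}

\begin{definition}
\label{DefConj}
Let $q\in M^\circ$ and $V_0\in P_q$. Suppose that $\gamma_{V_0}$ is tame and is reflected at a point $p$ with $t(p)>t(q)$, and let $h$ be the continuation of its trace at $p$. Then $p$ is a \emph{future conjugate point} of $q$ if $\pi\circ h|_{P_q}$ is not an immersion at $V_0$.
\end{definition}

This agrees with \cite[Definition~3.1]{HU}, which is phrased in terms of the broken exponential map on the null cone at $q$. Indeed, $\pi\circ h|_{P_q}$ is the restriction of that map to a local section of the cone, and the remaining, radial direction is mapped transversally to $\pa M$. As in \cite{HU}, a diffeomorphism is \emph{conformal} if it pulls one metric back to a nowhere vanishing multiple of the other; see Remark~\ref{RmkSign} for the sign.

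\begin{thm}
\label{ThmR}
For $j=1,2$, let $(M_j,g_j)$ be admissible, let $S_j\subset M_j^\circ$ be open and relatively compact in $M_j$, and let $\cU_j'\Subset\cU_j$ be open subsets of $\pa M_j$. Put $K_j=\ol{S_j}\cap M_j^\circ$, and suppose that
\begin{enumerate}
\item\label{HypInj} the map $q\mapsto\cL_q^+\cap\cU_j'$ is injective on $K_j$;
\item\label{HypTame} every ray through a point of $K_j$ is tame;
\item\label{HypConj} no point of $S_j$ has a future conjugate point in $\cU_j$.
\end{enumerate}
Let $\Phi\colon\cU_1\to\cU_2$ be a diffeomorphism carrying $\{\cL_q^+\cap\cU_1\colon q\in S_1\}$ onto $\{\cL_q^+\cap\cU_2\colon q\in S_2\}$. Then \eqref{EqPsi} defines a conformal diffeomorphism $\Psi\colon S_1\to S_2$. If $\Phi$ is conformal for the induced metrics and preserves the time orientation, then $\Psi$ preserves the time orientation.
\end{thm}

This contains \cite[Theorem~3.3]{HU}, where \eqref{HypInj} and \eqref{HypTame} are assumed on all of $\ol{S_j}$. Together with Proposition~\ref{PropTame}, it gives Theorem~\ref{ThmI}.

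We first work in one of the two manifolds and drop the index. For $q\in K$, put $L_q=\cL_q^+\cap\cU$, and let
\[
  \Lambda_q=\{H\text{ spacelike}\colon \pi H\in\cU,\ q\text{ lies on }\gamma^H\text{ before }\pi H\}
\]
be the set of traces left in $\cU$ by the rays from $q$. Lemma~\ref{LemDep} and hypothesis~\eqref{HypTame} have two immediate consequences.
\begin{itemize}
\item[(A)] Let $q_i\to q$ in $K$ and $V_i\in P_{q_i}$, and suppose that $\gamma_{V_i}(s_i)\to p$ with $s_i\geq t(q_i)$. Then a subsequence of $V_i$ converges to some $V\in P_q$, and $p=\gamma_V(t(p))$ with $t(p)\geq t(q)$.
\item[(B)] Let a tame ray $\gamma_{V_0}$ have the trace $H_0$ at a point of $\cU$ later than $\pi V_0$; we allow $\pi V_0\in\pa M$. Then the continuation of $H_0$ satisfies $h(V)\in\Lambda_{\pi V}$ for all $V$ near $V_0$ with $\pi V\in K$.
\end{itemize}
By (A) with $q_i=q$, the closure in \eqref{EqCone} adds nothing when $q\in K$, so $L_q=\pi(\Lambda_q)$. By (A) and (B), if $q_i\to q$ in $K$, then
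\begin{equation}
\label{EqLim}
  L_q=\lim L_{q_i}:=\{p\in\cU\colon p=\lim p_i,\text{ where }p_i\in L_{q_i}\text{ for large }i\}.
\end{equation}

Call $V\in P_q$ \emph{visible} if $\gamma_V=\gamma^H$ for some $H\in\Lambda_q$.

\begin{lemma}
\label{LemVis}
For $q\in S$, the visible directions form an open set which meets every component of $P_q$. In particular, there are at least two of them.
\end{lemma}

\begin{proof}
Openness follows from (B). Suppose that a component $D$ of $P_q$ contains no visible direction. Since $\cU'\Subset\cU$, (A) shows that rays starting with a velocity near $D$ in $P$ never reach $\cU'$. If $n\geq 2$, then $D=P_q$, so $L_{q'}\cap\cU'$ is empty for all $q'$ near $q$. If $n=1$, then $D$ is one of the two points of $P_q$, and $L_{q'}\cap\cU'$ does not change when $q'$ moves slightly from $q$ along the other ray. Both conclusions contradict hypothesis~\eqref{HypInj}.
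\end{proof}

The next lemma is the key step, and the only place where hypothesis~\eqref{HypConj} is used.

\begin{lemma}
\label{LemKey}
For $q\in S$, the set $\Lambda_q$ consists exactly of the tangent planes of those smooth hypersurfaces of $\cU$ which are contained in $L_q$.
\end{lemma}

\begin{proof}
Let $H\in\Lambda_q$ and $p=\pi H$. Let $V_H$ be the velocity of $\gamma^H$ at $q$, and $h$ the continuation of $H$ near $V_H$. By hypothesis~\eqref{HypConj}, $\pi\circ h$ embeds an open neighborhood $D_H\subset P_q$ of $V_H$ as a hypersurface $\Sigma_H\subset L_q$. Lemma~\ref{LemVar}, with $q(r)$ constant, gives $T_p\Sigma_H\subset H$. The dimensions agree, so $T_p\Sigma_H=H$.

Conversely, let $\Sigma\subset L_q$ be a hypersurface and $p\in\Sigma$. The compact set $\{V\in P_q\colon\gamma_V(t(p))=p\}$ is covered by finitely many sets $D_{H_1},\ldots,D_{H_k}$, with $H_l\in\Lambda_q$ based at $p$. By (A), any point of $L_q$ close enough to $p$ lies on a ray $\gamma_V$ with $V$ in some $D_{H_l}$. It then belongs to $\Sigma_{H_l}$, since this ray has only one reflection at a time near $t(p)$. Thus a curve in $\Sigma$ through $p$ meets one of the $\Sigma_{H_l}$ along a sequence of nonzero parameters tending to $0$, and so $T_p\Sigma\subset H_1\cup\cdots\cup H_k$. A real vector space is not a finite union of proper subspaces. Hence $T_p\Sigma=H_l$ for some $l$.
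\end{proof}

We now return to the two manifolds, with time functions $t_1,t_2$, and identify $\cU_1$ and $\cU_2$ with a single manifold $\cU$ by means of $\Phi$. By hypothesis~\eqref{HypInj}, the equation $L_{\Psi(q)}=L_q$ defines a bijection $\Psi\colon S_1\to S_2$. The description in Lemma~\ref{LemKey} involves no metric, so
\begin{equation}
\label{EqLambda}
  \Lambda_{\Psi(q)}=\Lambda_q,\qquad q\in S_1.
\end{equation}
Thus each $H\in\Lambda_q$ is spacelike for both metrics, and it defines tame rays $\gamma_1^H$ through $q$ and $\gamma_2^H$ through $\Psi(q)$.

Given $q_0\in S_1$ and $H_0\in\Lambda_{q_0}$, compose the continuation of $H_0$ in $M_1$ with a local section of $P$. This gives a smooth map $q\mapsto H(q)\in\Lambda_q$ near $q_0$, with $H(q_0)=H_0$. By \eqref{EqLambda},
\begin{equation}
\label{EqMain}
  \Psi(q)=\gamma_2^{H(q)}(\tau(q)),\qquad \tau(q):=t_2(\Psi(q))<t_2(\pi H(q)).
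\end{equation}

\subsection{Topology}

\begin{prop}
\label{PropCont}
The map $\Psi$ is continuous.
\end{prop}

\begin{proof}
Let $q_i\to q_0$ in $S_1$, and suppose that $z_i:=\Psi(q_i)$ converges to $z\in\ol{S_2}$. As $\ol{S_2}$ is compact, it suffices to show that $z=\Psi(q_0)$. If $z\in M_2^\circ$, this follows from hypothesis~\eqref{HypInj}, since \eqref{EqLim} gives
\[
  L_z=\lim L_{z_i}=\lim L_{q_i}=L_{q_0}=L_{\Psi(q_0)}.
\]

It remains to exclude $z\in\pa M_2$. The reason is that a source next to a mirror is seen twice, whereas $q_i$ is seen only once. By Lemmas~\ref{LemVis} and~\ref{LemKey}, $L_{q_0}$ has more than one point, so we can choose $H_0\in\Lambda_{q_0}$ with $\pi H_0\neq z$. Passing to the limit in \eqref{EqMain}, we find that $z$ lies on $\gamma_2^{H_0}$ before $\pi H_0$. Let $W^+\neq W^-$ be the two velocities of this ray at its reflection point $z$, and choose $W_i^\pm\in P_{z_i}$ converging to $W^\pm$. By (B), the rays with these velocities have traces
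\[
  H_i^\pm\in\Lambda_{z_i}=\Lambda_{q_i},\qquad H_i^\pm\to H_0.
\]

Since $q_0$ is an interior point of $M_1$, the velocities $V_i^\pm$ of $\gamma_1^{H_i^\pm}$ at $q_i$ both converge to the velocity $V_0$ of $\gamma_1^{H_0}$ at $q_0$. For large $i$, join $V_i^+$ to $V_i^-$ by a (possibly constant) path in $P_{q_i}$, so that these paths shrink to $V_0$. The continuation of $H_0$ near $V_0$ maps them to paths $\alpha_i\subset\Lambda_{q_i}=\Lambda_{z_i}$ from $H_i^+$ to $H_i^-$ which shrink to $H_0$.

The velocities at $z_i$ of the rays $\gamma_2^H$, $H\in\alpha_i$, form a connected set containing $W_i^+$ and $W_i^-$. But by Lemma~\ref{LemDep}, applied to $\gamma_2^{H_0}$, this set lies in any given neighborhood of the two-point set $\{W^+,W^-\}$ once $i$ is large. This is a contradiction.
\end{proof}

\subsection{Smooth structure}

Fix $q_0\in S_1$. By Lemma~\ref{LemVis} in $M_2$ and \eqref{EqLambda}, there are $H_0,\tilde H_0\in\Lambda_{q_0}$ whose rays in $M_2$ have distinct velocities $W,\tilde W$ at $\Psi(q_0)$. Let $H(q),\tilde H(q)$ be corresponding smooth maps as in \eqref{EqMain}. Choose a smooth function $y$ on $M_2$ with $dy(W-\tilde W)\neq 0$, and put
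\[
  F(q,s)=y\bigl(\gamma_2^{H(q)}(s)\bigr)-y\bigl(\gamma_2^{\tilde H(q)}(s)\bigr).
\]
By Lemma~\ref{LemDep}, $F$ is smooth near $(q_0,\tau(q_0))$, and at this point $\pa_sF=dy(W-\tilde W)\neq 0$. By \eqref{EqMain}, $F(q,\tau(q))=0$. Since $\tau$ is continuous by Proposition~\ref{PropCont}, the implicit function theorem shows that it is smooth near $q_0$. By \eqref{EqMain} again, so is $\Psi$. Exchanging the two manifolds, we conclude that $\Psi$ is a diffeomorphism.

\subsection{Conformal structure}

Let $q\in S_1$, and let $V\in P_q$ be visible, say $\gamma_V=\gamma_1^H$ with $H\in\Lambda_q$. Then $H\in\Lambda_{q'}$ for all $q'$ on this ray near $q$. By \eqref{EqLambda}, $\Psi$ maps these points into $\gamma_2^H$, so $d\Psi(V)$ is null. The quadratic form $Q=(\Psi^*g_2)_q$ therefore vanishes on the visible directions. It is real-analytic on the sphere $P_q$, so by Lemma~\ref{LemVis} it vanishes on all null vectors of $g_1$. In a $g_1$-orthonormal frame this reads
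\[
  Q_{00}+2\sum_{k=1}^n Q_{0k}\omega_k+\sum_{k,l=1}^n Q_{kl}\omega_k\omega_l=0,\qquad |\omega|=1.
\]
The odd part gives $Q_{0k}=0$, and the even part gives $Q_{kl}=-Q_{00}\delta_{kl}$. Hence $\Psi^*g_2=fg_1$, and $f$ has no zeros since $d\Psi$ is invertible. If $n\geq 2$, comparing signatures shows that $f>0$.

\subsection{Time orientation}

Assume that $\Phi$ is conformal and preserves the time orientation. Let $q_0\in S_1$, and let $X\in T_{q_0}M_1$ be future timelike. Take any $H_0\in\Lambda_{q_0}$, with $H(q)$ as in \eqref{EqMain}, and put $Y=d(\pi\circ H)(X)$. Let $V_1,V_2$ be the velocities of $\gamma_1^{H_0},\gamma_2^{H_0}$ at $q_0,\Psi(q_0)$, and let $N_j$ be the future unit normal of $H_0$ for $g_j|_\cU$. By the assumption on $\Phi$, the covectors $g_j(N_j,\cdot)$ on $\cU$ are positive multiples of each other. Applying Lemma~\ref{LemVar} in both manifolds, we get
\[
  \sgn g_2(V_2,d\Psi(X))=\sgn g_2(N_2,Y)=\sgn g_1(N_1,Y)=\sgn g_1(V_1,X)=-1.
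\]
If $n\geq 2$, then $d\Psi(X)$ is timelike, and this sign shows that it is future-directed. If $n=1$, then $V_2$ can be either of the two future null directions, by Lemma~\ref{LemVis}, and the two signs together say that $d\Psi(X)$ is future timelike. This completes the proof of Theorem~\ref{ThmR}.\qed

\begin{rmk}
\label{RmkSign}
We have shown that $f>0$ if $n\geq 2$, and also if $\Phi$ is conformal and preserves the time orientation. In the remaining case $f$ can be negative. In the strip $\{|x|\leq 1\}\subset\R^{1+1}$, take $\cU=(0,2)\times\{\pm 1\}$ and sources in a small disc around the origin. With $u=t-x$ and $v=t+x$, a source is observed at $(1+u,1)$ and $(1+v,-1)$. If $\Phi$ is $t\mapsto 2-t$ on the side $x=1$ and the identity on the other side, then $\Psi(u,v)=(-u,v)$, which reverses the sign of $g=-du\,dv$.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
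\end{document}
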